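\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Symplectic manifolds fibering over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sphere is the base of a smooth fibre bundle whose total space is a closed symplectic manifold, and that every compact simply connected Lie group receives a map with finite homotopy fibre from a closed simply connected symplectic manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers the following question: which spheres are bases of smooth fibre bundles whose total spaces are closed symplectic manifolds? The classical ways of making a total space symplectic, Thurston's construction \cite{T} and Weinstein's fat bundles \cite{We}, give forms that are symplectic on the fibres, so that the base has even dimension. They cover the even spheres, through the twistor spaces $SO(2j+1)/U(j)\to S^{2j}$ \cite{R}; see \cite{KTW} for other non-symplectic bases. Fine and Panov \cite{FP} showed that every closed oriented manifold of even dimension receives a map of positive degree from a closed symplectic manifold, but their maps are not fibrations in general. The circle is the base of the $2$-torus. We know of no earlier example over $S^3$ or any higher odd sphere.

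We use two constructions, both attached to a compact simply connected Lie group $G$. The first one produces a closed symplectic manifold whose cohomology is, away from the middle degree, that of $G\times G\times\CP^{\dim G}$. It combines the symplectic forms with a conical singularity of Eliashberg and Murphy \cite{EM} with Donaldson's divisors \cite{D1}, which we arrange to miss the singularity. The second one removes the effect of the middle cohomology, by the monodromy of a Lefschetz pencil followed by a symplectic sum \cite{Go}. The group enters in two ways:
\begin{itemize}
\item two maps to $G$ can be multiplied, and the homotopy fibre of the product has bounded homology as soon as this holds for one factor;
\item the groups $\mathrm{Spin}(d+1)$ act transitively on spheres, which lets us pass from homotopy fibres to smooth bundles by induction on $d$.
\end{itemize}
The outcome is a closed simply connected symplectic manifold with a map to $G$ whose homotopy fibre is a finite complex (Theorem \ref{thm:finite}). From it we deduce our main result: \emph{every sphere is the base of a smooth fibre bundle with closed symplectic total space} (Theorem \ref{thm:main}).

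The question also arises in Poisson geometry, since a compact symplectic realization \cite{CFM} of a connected Poisson manifold is such a bundle. As far as we know, it is open whether the zero Poisson structure on $S^d$, $d\geq2$, has a compact realization. We do not settle that stronger problem. For $d=2$ we reduce it to a condition near a single fibre (Proposition \ref{prop:poisson}).

\section{Preliminaries}

\subsection{Marked manifolds}

Let $G$ be a compact, connected, simply connected Lie group of dimension $n>0$, and put
\[
X=G\times G\times\CP^\infty .
\]
We write $H$ for the hyperplane bundle, $u=c_1(H)$, and $\nu$ for the orientation class of $G\times G$. Pullbacks are denoted by the same letters.

A \textbf{marked manifold} is a closed manifold $V$ with a map to $X$ and a stable isomorphism between $TV$ and the pullback of a virtual sum $\xi$ of powers of $H$. The first component of the map is denoted by $g:V\to G$. If $\dim V=2m$, the \textbf{degree} of $V$ is $\deg V=\int_V\nu\,u^{m-n}$. We call $V$ \textbf{$q$-close} if $H_i(X,V;\Z)=0$ for $i\leq q$.

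A \textbf{$k$-divisor} in $V$ is the zero set of a transverse section of $H^k$. It is marked by $\xi-H^k$ and has degree $k\deg V$. A \textbf{marked symplectic manifold} is a marked manifold with a symplectic form that represents a positive multiple of $u$ and induces the stable complex structure of the marking.

\subsection{Symplectic tools}

We use the following results.

\smallskip\noindent\textbf{Divisors and pencils} \cite{D1,D2,A,Go2}. Let $Z$ be a marked symplectic manifold of dimension $2m$. For all large $k$ it has a symplectic $k$-divisor $Y$ such that $(Z,Y)$ is $(m-1)$-connected. One can take $Y$ to be a smooth member of a Lefschetz pencil whose base locus $A$ makes $(Y,A)$ an $(m-2)$-connected pair. The blow-up of $Z$ along $A$ is a Lefschetz fibration over $S^2$, with a symplectic form that is nondegenerate on the fibres away from the critical points.

\smallskip\noindent\textbf{Relative transversality} \cite{Mo}. Let $U$ be an almost K\"ahler manifold and $H$ a Hermitian line bundle with curvature $-2\pi i\omega$. Measure sections of $H^k$ in the metric of $U$ multiplied by $k$. A sequence of sections $s$ is \textbf{approximately holomorphic} if $|s|,|\nabla s|,|\nabla^2s|=O(1)$ and $|\bar\partial s|,|\nabla\bar\partial s|=O(k^{-1/2})$. Given a compact submanifold $\Sigma\subset U$, such a sequence has an arbitrarily small approximately holomorphic perturbation for which
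\[
\max\big(|s|,\ \big|\nabla s|_{T\Sigma}\big|\big)\geq\eta\quad\text{on }\Sigma
\]
for all large $k$, with $\eta>0$ independent of $k$. If $\Sigma$ is a real hypersurface, $T\Sigma$ may be replaced by $T\Sigma\cap JT\Sigma$. The statement also applies to a compact domain in $U$: embed a double of a slightly larger domain in $U\times\C$ and restrict the sections to $U\times\{0\}$.

\smallskip\noindent\textbf{Overtwisted cobordisms.} Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure \cite{BEM}. A connected almost symplectic cobordism of dimension at least $6$ between nonempty contact manifolds, with overtwisted negative end, has a Liouville structure in the given formal class \cite[Thm.~1.1]{EM}.

\smallskip\noindent\textbf{Symplectic sums} \cite{Go}. The sum of two symplectic manifolds along symplectomorphic closed submanifolds of codimension two with trivial normal bundles is symplectic. The rational elliptic surface $E(1)$ contains a symplectic torus with trivial normal bundle and simply connected complement.

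\subsection{Bounded maps}

Let $T$ be a compact manifold, $g:T\to G$ a map with homotopy fibre $\Phi$, and $\F$ a field. We say that $T$ is \textbf{$\F$-bounded} if $H_i(\Phi;\F)=0$ for $i>\dim T$. Given $g_1:T_1\to G$ and $g_2:T_2\to G$, we equip $T_1\times T_2$ with the map $(x_1,x_2)\mapsto g_1(x_1)g_2(x_2)$.

\begin{lem}\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item If $H^*(T;\F)$ is a free $H^*(G;\F)$-module, then $T$ is $\F$-bounded.
\item If $T_1$ or $T_2$ is $\F$-bounded, so is $T_1\times T_2$.
\item If $T$ is obtained by gluing $T_1$ and $T_2$ along their common boundary $T_0$, and $T_0,T_1,T_2$ are $\F$-bounded, so is $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Eilenberg--Moore spectral sequence gives $H^*(\Phi)=H^*(T)\otimes_{H^*(G)}\F$.

(2) Translations of $G$ are homeomorphisms. So the homotopy fibre of the product map fibres over $T_1$ with fibre the homotopy fibre of $g_2$, and also the other way round. Apply the Serre spectral sequence.

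(3) Apply the Mayer--Vietoris sequence to the homotopy fibres.
\end{proof}

\section{From bordism classes to symplectic manifolds}

The aim of this section is Theorem \ref{thm:ambient}, which gives marked symplectic manifolds that agree with $X$ below the middle dimension. We need to control their degree modulo a prime.

\subsection{Construction of a first divisor}

\begin{prop}\label{prop:start}
For every $m>n$ there is a marked manifold $V$ of dimension $2m$ and degree $1$ which, for some $K>0$, has a $K$-divisor that is a marked symplectic manifold, possibly disconnected.
\end{prop}

\begin{proof}
Put $r=m-n$ and $\ell=m+1$. For a virtual bundle $\xi$ on $\CP^\ell$, let $\Omega_j(\xi)$ be the bordism group of $j$-manifolds mapped to $G\times G\times\CP^\ell$ with stable tangent bundle $\xi$. It is a stable homotopy group of a Thom spectrum. Hence it is finitely generated, and the fundamental class $x\mapsto[x]$ identifies $\Omega_j(\xi)\otimes\Q$ with rational homology. A stable fibre homotopy equivalence of sphere bundles induces an isomorphism of these groups which preserves fundamental classes.

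The group $J(\CP^\ell)$ of stable fibre homotopy classes is finite \cite{At}, say of order $e$. Choose $s>0$ with $s+r+1\equiv0\pmod e$ and put $\xi_0=-sH$. The manifold $G\times G\times\CP^r$ has stable tangent bundle $(r+1)H$, so it yields a class of degree $1$ in $\Omega_{2m}(\xi_0)$.

\smallskip
(1) \emph{There are an open cone $\mathcal C$ in rational homology, containing $[\CP^{m-1}]$, and an integer $n_0>0$ with the following property: if $x\in\Omega_{2m-2}(\xi_0)$ and $[x]\in\mathcal C$, then $n_0x$ is represented by a marked symplectic manifold.}

Let $E$ be an elliptic curve, and polarize $E^{m-1+s}$ by three times the product polarization, which is very ample. A smooth intersection of $s$ hyperplane sections, together with any map $E^{m-1+s}\to G\times G$, is a marked symplectic manifold with stable tangent bundle $\xi_0$.

Write $H^*(G\times G;\Q)$ as the exterior algebra on primitive classes $x_i$ of odd degrees $d_i$. Choose maps $\sigma_i:S^{d_i}\to G\times G$ on which $x_j$ is nonzero exactly when $j=i$. Let $x_I$ be a monomial of even degree $2a$; note that $a\leq n\leq m-1$. Split the real torus $E^a$ as $\prod_{i\in I}T^{d_i}$, map each $T^{d_i}$ to $S^{d_i}$ with degree $\pm1$, compose with $\sigma_i$, and multiply the results in $G\times G$. Precompose with the projection $E^{m-1+s}\to E^a$.

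On the resulting marked manifold, $\int x_Iu^{m-1-a}\neq0$, and $x_{I'}=0$ unless $I'\subset I$. So the fundamental classes of these finitely many manifolds span the rational homology in degree $2m-2$. Summing over the signs kills every $x_{I'}$ with $I'\neq\emptyset$. Thus $[\CP^{m-1}]$ is a combination of all these classes with positive coefficients, and lies in the interior $\mathcal C$ of the cone they generate.

An integral class in $\mathcal C$ is a nonnegative combination of linearly independent generators, hence one with bounded denominators. Take for $n_0$ a common denominator times the order of the torsion of $\Omega_{2m-2}(\xi_0)$, and use disjoint unions.

\smallskip
(2) Add to our class of degree $1$ a large multiple of a class whose fundamental class is a positive multiple of $[\CP^m]$. We obtain $v\in\Omega_{2m}(\xi_0)$ of degree $1$ with $u\cap[v]\in\mathcal C$.

Put $K_i=e\,\ell!\,n_0^{\,i}$. Since $(H-1)^{\ell+1}=0$ in $K(\CP^\ell)$, the class $H^{K_i}-1$ is divisible by $e$. So we can choose stable fibre homotopy trivializations of the bundles $H^{K_i}$. Their zero sections then define stable cohomotopy classes $e_i\in\pi^2_s(\CP^\ell_+)$.

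The power map $H^{K_i}\to H^{K_{i+1}}$ preserves zero sections and has degree $n_0$ on each fibre. Therefore $e_{i+1}=(n_0+\epsilon_i)e_i$, where $\epsilon_i$ is a reduced class in $\pi^0_s(\CP^\ell_+)$. A product of $\ell+1$ reduced classes vanishes, since $\CP^\ell$ is covered by $\ell+1$ contractible open sets. Hence $e_{\ell+1}$ is divisible by $n_0$.

Put $K=K_{\ell+1}$, and let $V$ represent the image of $v$ in $\Omega_{2m}(\xi_0+H^K)$. A $K$-divisor of $V$ represents $e_{\ell+1}\cap v$. This class has the form $n_0x$, where $[x]$ is a positive multiple of $u\cap[v]$. By (1), the divisor is bordant to a marked symplectic manifold $Z_0$.

Remove a tubular neighbourhood of the divisor from $V$, attach the circle bundle of $H^K$ over the bordism, and close up with the disc bundle of $H^K$ over $Z_0$. The result is bordant to $V$, so it has degree $1$, and it contains $Z_0$ as a $K$-divisor.
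\end{proof}

\subsection{Divisors that miss a concave boundary}

Donaldson's construction was extended to manifolds with contact boundary by Presas \cite{P}, whose divisors meet the boundary. We need a closed divisor. The index estimate below is Donaldson's \cite{D1}; see also \cite{Gi}.

\begin{prop}\label{prop:concave}
Let $V$ be a connected marked manifold of dimension $2m\geq6$ and $B\subset V$ an open ball. Suppose that $V\setminus B$ has a symplectic form $\omega$ with concave contact boundary, which represents a positive multiple of $u$ and induces the given stable complex structure. Then, for all large $k$, there is a $k$-divisor $Z\subset V$ which is a marked symplectic manifold and for which $(V,Z)$ is $(m-1)$-connected.
\end{prop}

\begin{proof}
Rescale so that $[\omega]=u$, and attach the negative end of the symplectization to the boundary sphere $\Sigma$. On this end, $\Sigma\times(0,5]$ say, we have $\omega=d\lambda$ with $\lambda=\varphi\alpha$, where $\varphi$ is the second coordinate and $\alpha$ is a contact form. Let $U_1$ be the compact domain obtained by deleting $\{\varphi<1\}$. We identify it with the complement of a ball in $V$.

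Choose a unitary connection on $H$ with curvature $-2\pi i\omega$. As $\Sigma$ is simply connected, we may write it as $d-2\pi i\lambda$ on the end. Choose a compatible $J$ which, on the end, preserves $\ker\alpha$ and sends $\varphi\,\partial_\varphi$ to the Reeb field. Then $d\varphi+i\lambda$ is complex linear, and the section $\sigma=e^{-2\pi k(\varphi-2)}$ of $H^k$ satisfies
\begin{equation}\label{eq:sigma}
\nabla\sigma=-2\pi k\,(d\varphi+i\lambda)\,\sigma .
\end{equation}
So $\bar\partial\sigma=0$, and $\nabla\sigma$ vanishes on $\ker\alpha$.

Applying relative transversality twice, we find approximately holomorphic sections $s$ and $\eta>0$ such that
\[
\max(|s|,|\nabla s|)\geq\eta\ \text{ on }U_1,\qquad
\max\big(|s|,\big|\nabla s|_{\ker\alpha}\big|\big)\geq\eta\ \text{ on }\{\varphi=2\}.
\]
Put $t=s+\chi\sigma$, where $\chi$ equals $1$ for $\varphi\leq3$ and is supported in $\{\varphi\leq4\}$. Then $|\bar\partial t|$ and $|\nabla\bar\partial t|$ are $O(k^{-1/2})$. We claim that there is $c>0$ such that, for large $k$,
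\begin{equation}\label{eq:trans}
\max(|t|,|\nabla t|)\geq c\quad\text{on }U_1 .
\end{equation}

Where $\varphi\leq2-k^{-3/4}$, the modulus of $\sigma$ tends to infinity while $s$ is bounded. Where $\varphi\geq2+k^{-3/4}$, the section $\chi\sigma$ tends to zero together with its derivatives. The remaining band has rescaled width $O(k^{-1/4})$, so the second inequality for $s$ holds on it with $\eta/2$ in place of $\eta$. Suppose that $|\nabla t|<\eta/4$ at a point of the band. Then $\nabla\sigma$ is bounded there, and \eqref{eq:sigma} gives $|\sigma|=O(k^{-1/2})$. Moreover $\nabla s$ and $\nabla t$ agree on $\ker\alpha$, so $|s|\geq\eta/2$. Hence $|t|\geq\eta/4$. This proves \eqref{eq:trans}.

On $Z=t^{-1}(0)$ we therefore have $|\bar\partial t|<|\partial t|$. So $Z$ is a closed symplectic submanifold with normal bundle $H^k$. Since $t$ has no zeros near $\partial U_1$ and extends without zeros over the ball, $Z$ is a $k$-divisor of $V$.

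Consider $\psi=-\log|t|$ on $U_1\setminus Z$. It tends to $+\infty$ near $Z$ and increases as we enter $U_1$ from the boundary. At a critical point, $\nabla t/t$ is purely imaginary, so $|\partial t|=|\bar\partial t|$. There $|\nabla t|=O(k^{-1/2})$, and $|t|\geq c$ by \eqref{eq:trans}. With $d^c\psi=-d\psi\circ J$, we have
\[
dd^c\psi=2\pi k\,\omega+2\,d\operatorname{Im}(\bar\partial t/t),
\]
and the last term has rescaled norm $O(k^{-1/2})$ at critical points. Thus the Hessian of $\psi$ has positive trace on every complex line at those points. After a small perturbation, $\psi$ is a Morse function with all indices at most $m$. Dually, $V$ is obtained from a neighbourhood of $Z$ by attaching handles of index at least $m$.
\end{proof}

\subsection{Changing the homotopy type}

\begin{prop}\label{prop:round}
Let $V$ be a marked manifold of dimension $2m$ with a $K$-divisor $Z_0$ that is a $q$-close marked symplectic manifold, where $0\leq q\leq m-3$. For all large $k$ there is a simply connected, $(q+2)$-close marked symplectic manifold of dimension $2m-2$ and degree $k\deg V$.
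\end{prop}

\begin{proof}
Write $V=P\cup_QD$, where $D$ is the normal disc bundle of $Z_0$ and $Q=\partial D$. Let $X_0\to X$ be the circle bundle of $H^K$, and replace $X$ by the corresponding disc bundle. The section defining $Z_0$ lifts $P$ to $X_0$, and $D$ maps to the disc bundle by a bundle map.

By surgery below the middle dimension in the interior of $P$ \cite[Thm.~1.2]{Wa}, we replace $P$ by $P'$, with the same stable tangential structure, such that $P'\to X_0$ is $m$-connected. Then $V'=P'\cup_QD$ is a marked manifold of the same degree as $V$.

The group $\pi_1(P')=\pi_1(X_0)$ is generated by a fibre of $Q$, and each component of $Q$ is $\pi_1$-surjective in its component of $D$. So $V'$ is simply connected. Excision and the Thom isomorphism give an exact sequence
\[
H_i(X_0,P')\longrightarrow H_i(X,V')\longrightarrow H_{i-2}(X,Z_0),
\]
so $V'$ is $(q+2)$-close.

We now make $V'$ symplectic outside a ball, as in \cite{EM}. Scale the form $\omega_0$ of $Z_0$ so that it represents $Ku$. Let $\alpha$ be an invariant contact form on $Q$ with $d\alpha=\omega_0$ and with integral $-1$ over the fibres. Writing $D=\{\rho\leq\frac12\}$, where $\rho$ is the squared norm, we give $D$ the symplectic form $d\big((1-\rho)\alpha\big)$. Its boundary is concave.

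Remove an open ball $B$ from the interior of $P'$. The pair $(P'\setminus B,Q)$ has the homotopy type of a relative complex of dimension at most $2m-1$, and the map $SO(2m)/U(m)\to SO/U$ is $(2m-1)$-connected. So the stable complex structure comes from an almost complex structure on $P'\setminus B$ extending the one along $Q$. Choose an overtwisted contact structure on $\partial B$ in the induced class. We obtain a Liouville structure on $P'\setminus B$ with negative end $\partial B$ and positive end $(Q,\ker\alpha)$.

Multiply the Liouville form by a small constant, insert a piece of the symplectization of $Q$, and glue in $D$. The resulting symplectic form on $V'\setminus B$ has concave boundary. It has a primitive off $Z_0$, equal to $(1-\rho)\alpha$ near $Z_0$, so its class is $Ku$. Proposition \ref{prop:concave} now gives the required manifold, since $m-1\geq q+2$.
\end{proof}

\begin{thm}\label{thm:ambient}
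For every prime $p$ there is a simply connected, $(2n+1)$-close marked symplectic manifold $Z$ of dimension $4n+2$ whose degree is prime to $p$.
\end{thm}

\begin{proof}
All integers $k$ below are chosen large and prime to $p$. Apply Proposition \ref{prop:start} with $m=4n+6$. The divisor is nonempty, hence $0$-close, and Proposition \ref{prop:round} produces a $2$-close marked symplectic manifold. Use it as the next $V$, with a symplectic $k$-divisor as $Z_0$, and repeat.

Each step lowers $m$ by one and raises $q$ by two. After $n+1$ steps we have a simply connected, $(2n+2)$-close manifold of dimension $6n+10$. Successive symplectic $k$-divisors cut it down to dimension $4n+2$, and each of these inclusions is at least $(2n+1)$-connected.
\end{proof}

\section{From Lefschetz pencils to finite homotopy fibres}

Fix a prime $p$ and a manifold $Z$ as in Theorem \ref{thm:ambient}. Choose a Lefschetz pencil of $k$-divisors on $Z$, with $k$ prime to $p$. Let $Y$ be a smooth member, $A$ the base locus, and $\widetilde Z\to S^2$ the associated fibration. Then $Y$ is simply connected, has dimension $4n$, and has degree prime to $p$. We fix a distinguished system of vanishing paths, and regard the vanishing cycles as classes in $H^{2n}(Y;\Z)$ by Poincar\'e duality.

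\subsection{The monodromy}

In this subsection, coefficients lie in a field $\F$ in which $\deg Y\neq0$. Put
\[
R=H^*(G\times G)\otimes\operatorname{span}(1,u,\dots,u^n)\subset H^*(X).
\]
This is a free module over the cohomology of the first factor $G$, and it agrees with $H^*(X)$ in degrees at most $2n+1$. The next lemma adapts classical arguments on pencils; see \cite{L}.

\begin{lem}\label{lem:coh}
The map $R\to H^*(Y)$ is injective, and $H^*(Y)=R\oplus\Lambda$ as $H^*(G)$-modules, where $\Lambda$ is the orthogonal of $R$ for the intersection form. The space $\Lambda$ lies in degree $2n$, has dimension $\chi(Y)$, and is spanned by the vanishing cycles.
\end{lem}

\begin{proof}
Let $a,b\in H^*(G\times G)$, and suppose that $au^i$ and $bu^j$ have complementary degrees. Then $\int_Yab\,u^{i+j}$ vanishes if $i+j<n$, and equals $\deg Y\int_{G\times G}ab$ if $i+j=n$. So the intersection form on $R$ is block triangular and nondegenerate. This gives the injectivity and the splitting, and $\Lambda$ is a submodule because $R$ is one.

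We have $H^j(Y)=R^j$ for $j<2n$ by the Lefschetz property, and hence for $j>2n$ by duality. Since $\chi(R)=0$, it follows that $\dim\Lambda=\chi(Y)$.

It remains to show that the classes $a\in H^{2n}(Y)$ orthogonal to all vanishing cycles are those of $R^{2n}$. The classes of $R$ extend to $\widetilde Z$, so they have this property. Conversely, such an $a$ extends to the complement of a regular fibre $Y_\infty$, because this complement is obtained from $Y$ by attaching cells along the vanishing cycles.

The obstruction to extending over $\widetilde Z$ is a class in $H^{2n-1}(Y_\infty)$ which is killed by the Gysin map to $H^{2n+1}(\widetilde Z)$. It is therefore orthogonal to $R^{2n+1}$, and so is zero. Finally,
\[
H^{2n}(\widetilde Z)=H^{2n}(Z)\oplus H^{2n-2}(A).
\]
The first summand restricts to $R^{2n}$. An element of the second is $b|_A$ for some $b\in H^{2n-2}(Y)=R^{2n-2}$, and it restricts on $Y$ to $\pm k\,ub\in R^{2n}$. Thus $a\in R^{2n}$.
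\end{proof}

Choose vanishing cycles $\delta_1,\dots,\delta_r$ that form a basis of $\Lambda$ for $\F=\F_p$. Let $\Delta\subset S^2$ be a disc that is a neighbourhood of their vanishing paths and contains no other critical value, and let $\tau$ be the monodromy along $\partial\Delta$. Put
\[
\kappa_p=\deg Y\cdot\det\big(\langle\delta_i,\delta_j\rangle\big)\in\Z .
\]
This integer is prime to $p$, because the intersection form is nondegenerate on $\Lambda$.

\begin{lem}\label{lem:mon}
If $\kappa_p\neq0$ in $\F$, then $\tau-1$ has kernel $R$ and image $\Lambda$ on $H^*(Y;\F)$.
\end{lem}

\begin{proof}
The $\delta_i$ are independent over $\F$, and there are $\chi(Y)$ of them, so they form a basis of $\Lambda$. By the Picard--Lefschetz formula, and after renumbering, $\tau=\tau_r\cdots\tau_1$ with $\tau_i(a)=a\pm\langle a,\delta_i\rangle\delta_i$. Therefore
\[
\tau a-a=\sum_i\pm\langle\tau_{i-1}\cdots\tau_1a,\delta_i\rangle\,\delta_i .
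\]
If this vanishes, then successively $\langle a,\delta_i\rangle=0$ for all $i$, so $a\in R$. The converse is clear. The image lies in $\Lambda$ and has the same dimension.
\end{proof}

\subsection{Construction of $N$ and $M$}

\begin{prop}\label{prop:NM}
There are a closed connected symplectic manifold $M$, a map $g:M\to G$, and a closed connected symplectic submanifold $N\subset M$ of codimension two with trivial normal bundle, such that $M\setminus N$ is simply connected and $N$ is $\F$-bounded whenever $\kappa_p\neq0$ in $\F$.
\end{prop}

\begin{proof}
We first make the symplectic form of $\widetilde Z$ a product over a small disc $D_0$ of regular values disjoint from $\Delta$. Trivialize the fibration over a slightly larger disc by radial symplectic parallel transport. There the form is $\omega_Y+d\beta$, with $\beta$ vanishing on the fibres. Cut $\beta$ off over $D_0$ and add the pullback of a large bump $2$-form on the base. By Thurston's argument \cite{T}, the result is symplectic. We also homotope $g$ so that it factors through $Y$ over $D_0$.

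Replace $Y\times D_0$ by $Y\times T^\circ$, with a product form, where $T^\circ$ is a torus with a disc removed. This gives a symplectic Lefschetz fibration $L\to T^2$ to which $g$ extends.

Choose coordinates $(a,b)$ on $T^2$ so that the circles $\gamma_1=\{b=\frac12\}$ and $\gamma_2=\{a=\frac12\}$ lie in $T^\circ$, and so that $\gamma=\{b=0\}$ is obtained by a band sum of $\partial\Delta$ with a parallel copy of $\gamma_1$. Then $\gamma$ consists of regular values and has monodromy $\tau^{\pm1}$.

Let $T'$ be a second torus, with coordinates $(c,e)$, and give $L\times T'$ the form
\[
\omega_L+dc\wedge de+(da+db)\wedge dc .
\]
It has the same top power as the product form, so it is symplectic. In $T^2\times T'$ consider the four disjoint tori
\[
F=\gamma\times\{e=0\},\quad F_1=\gamma_1\times\{e=\tfrac13\},\quad F_2=\gamma_2\times\{e=\tfrac23\},\quad F_3=\{x\}\times T',
\]
where $x\in T^\circ$ lies on none of the three circles. Their preimages in $L\times T'$ are symplectic and have trivial normal bundles. Let $N$ be the preimage of $F$. For $i=1,2,3$, the preimage of $F_i$ is the symplectic product $Y\times F_i$, and we form the symplectic sum along it with $Y\times E(1)$. This use of $E(1)$ to kill loops is Gompf's \cite{Go}. Call the result $M$, and extend $g$ over the new pieces through the projection to $Y$.

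The manifold $M$ maps to the corresponding sum $S$ of $T^2\times T'$ with three copies of $E(1)$. The fibres are copies of $Y$, possibly with a sphere collapsed, so they are simply connected, and $\pi_1(M\setminus N)=\pi_1(S\setminus F)$. The latter group is the quotient of $\pi_1\big((T^2\times T')\setminus F\big)$ by the normal closure of the groups $\pi_1(F_i)$.

Now $(T^2\times T')\setminus F$ is the product of the $(a,c)$-torus and the punctured $(b,e)$-torus. Its fundamental group is generated by the four coordinate loops. The torus $F_1$ kills the $a$- and $c$-loops, $F_2$ kills the $b$-loop, and $F_3$ kills the $e$-loop. So $M\setminus N$ is simply connected.

Finally, $N=N_0\times S^1$, where $N_0=L|_\gamma$, and $g|_N$ factors through $N_0$. By Lemma \ref{lem:mon}, the Wang sequence of $N_0$ is an exact sequence of $H^*(G)$-modules
\[
0\longrightarrow H^{*-1}(Y)/\Lambda\longrightarrow H^*(N_0)\longrightarrow R\longrightarrow0 .
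\]
Both ends are isomorphic to $R$, up to a shift, so they are free. Hence $H^*(N_0)$ and $H^*(N)$ are free, and Lemma \ref{lem:bounded}(1) applies.
\end{proof}

\subsection{Killing the fundamental group}

The manifold $N$ is bounded but not simply connected, while $M\setminus N$ is simply connected but need not be bounded. Multiplication in $G$ lets us combine the two properties.

\begin{thm}\label{thm:finite}
For every compact, connected, simply connected Lie group $G$ of positive dimension, there are a closed simply connected symplectic manifold $W$ and a map $g:W\to G$ whose homotopy fibre is simply connected and has the homotopy type of a finite complex.
\end{thm}

\begin{proof}
Let $M^\circ$ be the complement of an open tubular neighbourhood of $N$ in $M$. We may assume that $g$ factors through $N$ on the closure of this neighbourhood. Let $W_p$ be the symplectic sum of $M\times N$ and $N\times M$ along $N\times N$:
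\[
W_p=(M^\circ\times N)\cup_{N\times N\times S^1}(N\times M^\circ).
\]
The product maps to $G$ on the two pieces agree on the common boundary, so they define a map $W_p\to G$.

The fundamental group of the first piece is that of its second factor $N$. It comes from the boundary and dies in the second piece, because $M^\circ$ is simply connected. The same holds with the roles exchanged, so $W_p$ is simply connected.

Each piece, and the common boundary, has a factor $N$. By Proposition \ref{prop:NM} and Lemma \ref{lem:bounded}, $W_p$ is $\F_q$-bounded for every prime $q$ not dividing $\kappa_p$. In particular it is $\F_p$-bounded. Put
\[
W=W_2\times\prod_{p\mid\kappa_2}W_p .
\]
By Lemma \ref{lem:bounded}(2), $W$ is $\F_q$-bounded for every prime $q$.

The homotopy fibre $\Phi$ of $W\to G$ is simply connected, since $\pi_2(G)=0$, and its integral homology is finitely generated in each degree. As $H_i(\Phi;\F_q)=0$ for all $q$ and all $i>\dim W$, the integral homology vanishes in those degrees. So $\Phi$ is homotopy equivalent to a finite complex.
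\end{proof}

\section{From finite homotopy fibres to fibre bundles}

\subsection{Splitting}

The following is a standard application of simply connected surgery \cite{B,Wa}, in the spirit of Casson \cite{C}.

\begin{prop}\label{prop:split}
Let $W$ be a closed simply connected manifold of even dimension at least $d+5$, where $d\geq3$. Let $f:W\to S^d$ be a map whose homotopy fibre is simply connected and homotopy finite. Put $W'=W\times S^2$, and let $\mathcal E\to S^d$ be a fibration replacing $f\circ\mathrm{pr}:W'\to S^d$, with fibre $\Phi$. Fix a disc $D^d\subset S^d$ and a trivialization of $\mathcal E$ over it.

Then there are a closed manifold $F$, an embedding $F\times D^d\subset W'$ of codimension zero, and a homotopy equivalence $W'\to\mathcal E$, homotopic to the given one, with two properties: on $F\times D^d$ it is the product of a homotopy equivalence $F\to\Phi$ with the identity, and it restricts to a homotopy equivalence of the complements.
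\end{prop}

\begin{proof}
The homotopy fibre of $f$ is a Poincar\'e complex \cite{Got}. Transversality gives a normal map of degree one to it from a regular fibre of $f$. The product of this normal map with $S^2$ bounds its product with $D^3$, so its surgery obstruction vanishes. It is therefore normally bordant to a homotopy equivalence $F\to\Phi$.

Attach the product of this normal bordism with $D^d$ to $W'\times[0,1]$. We obtain a normal bordism from $W'\to\mathcal E$ to a normal map that equals $F\times D^d\to\Phi\times D^d$ over $D^d$. The surgery obstruction of the remaining part, relative to its boundary, equals the total obstruction, which is zero. So we can make that part a homotopy equivalence as well.

The resulting normal bordism joins two homotopy equivalences and has odd dimension. It can therefore be surgered, relative to its boundary, to an $h$-cobordism. The $h$-cobordism theorem completes the proof.
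\end{proof}

\subsection{Sweeping}

Write the points of $S^d$ other than the poles as $(z,v)$, with $z\in(-1,1)$ and $v\in S^{d-1}$. The group $SO(d)$ acts on $v$ and fixes the poles. Fix $v_0\in S^{d-1}$ and let $\mathcal B=[-\frac12,\frac12]\times D^{d-1}$, where $D^{d-1}$ is a small disc around $v_0$.

There is a smooth map $\psi:S^d\to S^d$, homotopic to the identity, such that:
\begin{itemize}
\item $\psi$ preserves $z$ and is the identity near the poles;
\item $\psi(z,v)=(z,v_0)$ near $\mathcal B$;
\item $\psi$ is a local diffeomorphism at every point whose image is not of the form $(z,v_0)$.
\end{itemize}
To obtain it, change the distance $r\in[0,\pi]$ from $v_0$ to $v$ into $(1-\beta(z))r+\beta(z)\mu(r)$. Here $\beta$ takes values in $[0,1]$, equals $1$ near $[-\frac12,\frac12]$ and vanishes near $\pm1$. The function $\mu$ vanishes on an interval $[0,r_0]$ with $r_0$ larger than the radius of $D^{d-1}$, has positive derivative for $r>r_0$, and equals $r$ near $\pi$.

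\begin{prop}\label{prop:sweep}
Let $d\geq2$, and let $V$ be a closed manifold of dimension at least $6$ containing $C\times D^d$ in codimension zero. Assume that $C$ is closed and connected, with $\pi_1(C)$ trivial or infinite cyclic. Let $E$ be the closure of the complement, and assume that $C\times\{x\}\to E$ is a homotopy equivalence for $x\in\partial D^d$.

Let $\mathcal R:T\to SO(d)$ be a smooth map such that $t\mapsto\mathcal R(t)v_0$ is a submersion. Then there is a map $f_1:V\to S^d$, homotopic to the Pontryagin--Thom map of $C$, such that
\[
V\times T\to S^d,\qquad(y,t)\mapsto\mathcal R(t)f_1(y),
\]
is a submersion.
\end{prop}

\begin{proof}
Identify $D^d$ with the closure of $S^d\setminus\mathcal B$. Then $E$ is a cobordism from $C\times\{-\frac12\}\times D^{d-1}$ to $C\times\{\frac12\}\times D^{d-1}$ which is a product along its sides. By assumption it is an $h$-cobordism, and the Whitehead group of $\pi_1(C)$ vanishes. So the function $z$ on $C\times D^d$ extends over $E$ to a function $h$ without critical points and with values in $[-\frac12,\frac12]$.

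Define $f_1$ to be $\psi\circ\mathrm{pr}$ on $C\times D^d$ and $(h,v_0)$ on $E$. This is a smooth map in the stated homotopy class. At a point where $f_1$ is not a submersion, its value is $(z,v_0)$ and $d(z\circ f_1)\neq0$. There the derivative along $V$ covers the $z$-direction, and the derivative along $T$ covers the directions tangent to $S^{d-1}$.
\end{proof}

The same formula applies to the realization problem mentioned in the introduction.

\begin{prop}\label{prop:poisson}
The zero Poisson structure on $S^2$ has a compact symplectic realization if and only if there are a closed symplectic manifold $V$ and a submersion $f:V\to S^2$ that is a Poisson map over some nonempty open set.
\end{prop}

\begin{proof}
Only the sufficiency needs proof. After a diffeomorphism of $S^2$, we may assume that $f$ is Poisson over a neighbourhood of the closure of $S^2\setminus\mathcal B$. Let $\theta$ be one of the angular coordinates on the symplectic torus $T^2$, and let $\mathcal R(\theta)$ be the rotation by $\theta$.

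As above, $\mathcal R(\theta)\,\psi\circ f$ is a submersion from $V\times T^2$ to $S^2$. Where $f$ takes values near $\mathcal B$, it is a function of $z\circ f$ and $\theta$. Elsewhere it is a function of $f$ and $\theta$. In both cases these functions Poisson commute.
\end{proof}

\subsection{Fibre bundles over spheres}

We can now assemble the pieces.

\begin{thm}\label{thm:main}
For every $d\geq1$ there is a closed connected symplectic manifold that is the total space of a smooth fibre bundle over $S^d$.
\end{thm}

\begin{proof}
We prove by induction that there are a closed connected symplectic manifold $T_d$ and a submersion $T_d\to S^d$ which lifts to a smooth map $\mathcal R_d:T_d\to SO(d+1)$ through an orbit map $SO(d+1)\to S^d$. By Ehresmann's theorem, the submersion is a fibre bundle. For $d=1$ take the $2$-torus.

Let $d\geq2$, and apply Theorem \ref{thm:finite} to $G=\mathrm{Spin}(d+1)$. We obtain $g:W\to G$, and we let $f:W\to S^d$ be its composite with the orbit map. Multiplying $W$ by copies of $S^2$ if necessary, we may assume that its dimension is as large as required. Put $V=W\times S^2$.

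If $d\geq3$, the homotopy fibre of $f$ fibres over $\mathrm{Spin}(d)$ with fibre that of $g$. It is therefore simply connected and homotopy finite. Proposition \ref{prop:split} gives $F\times D^d\subset V$, and $C=F$ satisfies the hypotheses of Proposition \ref{prop:sweep}.

If $d=2$, apply Proposition \ref{prop:split} to $g:W\to S^3$. Choose $D^3$ so that its interior contains the preimage $K\times D^2$ of a small disc under the Hopf map, where $K$ is a Hopf circle. Put $C=F\times K$. The complement of $C\times D^2$ is homotopy equivalent to the restriction of $\mathcal E$ to the complementary solid torus, which retracts onto a nearby Hopf circle. So $C$ satisfies the hypotheses of Proposition \ref{prop:sweep} again.

In both cases the Pontryagin--Thom map of $C$ is homotopic to $f\circ\mathrm{pr}$. Proposition \ref{prop:sweep}, applied with $\mathcal R=\mathcal R_{d-1}$, gives a submersion from the closed connected symplectic manifold
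\[
T_d=W\times S^2\times T_{d-1}
\]
to $S^d$. This submersion is homotopic to $(w,y,t)\mapsto\mathcal R_{d-1}(t)f(w)$, which lifts to $SO(d+1)$ because $f$ does. By homotopy lifting, the submersion itself lifts, and the lift can be taken smooth. This completes the induction.
\end{proof}

\end{document}
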